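\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\proof}{\noindent{\em Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Determinants of Hankel Matrices:\\ the Sharp Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotics of the Hankel determinants of the weight
$x^\nu e^{-x}U(x)$ for every $\nu>-1$, assuming only that $\log U(t^2)$ has
finite $H^{1/2}$ seminorm. For positive $U$ we show that this assumption is
necessary. The same is done for the Hermite weight. The main tool is a bound
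for determinants that does not involve the supremum of the symbol.
\end{abstract}

\section{Introduction}

The subject of this paper is the behavior for large $n$ of
\[
D_n(wU)=\det\Big(\int_0^\infty x^{i+j}w(x)U(x)\,dx\Big)_{i,j=0}^{n-1},
\qquad w(x)=x^\nu e^{-x}.
\]
For $U=1$ it equals $G(1+n)G(1+n+\nu)/G(1+\nu)$, where $G$ is the Barnes
function. Write $U(t^2)=e^{g(t)}$ with $g$ even, and put
$S(x)=\int_0^\infty g(t)\cos xt\,dt$. Basor, Chen and Widom \cite{BCW} showed
that if $\nu\ge-1/2$, $U$ has no zeros and $U-1$ is a Schwartz function, then
\begin{equation}\label{old}
\frac{D_n(wU)}{D_n(w)}=\exp\Big\{\frac{2\sqrt n}{\pi}\int_0^\infty g\,dt
-\frac\nu2\,g(0)+\frac1{2\pi^2}\int_0^\infty xS(x)^2dx+o(1)\Big\}.
\end{equation}
(They state it with the expansion of $D_n(w)$ inserted.)

Their proof goes through Bessel operators. For these, Basor and Ehrhardt
\cite{BE} later reached $\nu>-1$ and continuous, piecewise $C^2$ symbols with
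suitable decay, and Gorbunov \cite{Go} found an exact remainder for a class of
smooth symbols. Other work rescales the symbol with $n$. In that setting
Charlier and Gharakhloo \cite{CG} treat symbols that are analytic apart from
Fisher--Hartwig singularities. Kopel \cite{Ko} proves the central limit theorem
for the Gaussian unitary ensemble for bounded test functions of finite limiting
variance, and Hu \cite{Hu} proves a Laguerre version under a slightly stronger
condition. For Toeplitz determinants the final form of Szeg\H o's theorem has
long been known. It is due to Ibragimov and Golinskii, and to Johansson
\cite{J1} for complex symbols; see \cite{Si}. Bufetov \cite{Bu} treats
$H^{1/2}$ symbols for the sine kernel. We prove the corresponding final form of
\eqref{old}.

Our result is the following. Write $\Delta g=g(t)-g(s)$ and
\[
[g,h]=\iint_{\R^2}\frac{\Delta g\,\Delta h}{(t-s)^2}\,dt\,ds,\qquad
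\|g\|^2=[g,\bar g],
\]
and let $\cD$ be the space of measurable complex functions on $\R$ with
$\|g\|<\infty$. For every $\nu>-1$ and every even $g\in\cD$, with
$R=\sqrt{4n+2\nu}$,
\begin{equation}\label{main}
\frac{D_n(wU)}{D_n(w)}=\exp\Big\{\frac1\pi\int_0^R g\sqrt{R^2-t^2}\,dt
-\frac{\nu R}2\int_0^{1/R}g\,dt+\frac{[g,g]}{16\pi^2}+o(1)\Big\}.
\end{equation}
Nothing else is assumed (Theorem \ref{thm}). The function $U$ need not be
continuous, bounded or bounded away from zero, and it need not have a limit at
$0$ or $\infty$. When $g$ is integrable the quadratic terms of \eqref{old} and
\eqref{main} agree, and \eqref{main} reduces to \eqref{old} under mild conditions
at the two ends (Corollary \ref{cor}). Conversely, if $g$ is real and not in
$\cD$, the logarithm of the ratio minus its linear term tends to $+\infty$
(Theorem \ref{conv}). Both statements have analogues for the Hermite weight
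(Theorem \ref{herm}), an extension proposed at the end of \cite{BCW}.

The proof does not approximate the Laguerre kernel by the Bessel kernel. Instead
we bound the determinant, divided by the exponential of its linear term, by means
of the integral of $\cosh\Delta g-1$ against the square of the kernel. Breuer and
Duits \cite{BD} have a related bound for bounded $g$; ours, which we have not
seen elsewhere, applies to unbounded $g$. After a change of variable it makes the
normalized determinants equicontinuous on $\cD$. It then suffices to treat
rational $g$, which we do by Johansson's loop equation method \cite{J2}. The
passage from real to complex $g$ by Vitali's theorem is also his \cite{J1}.

\section{Preliminaries}

Let $\ell_j^\nu(x)=(j!/\Gamma(j+\nu+1))^{1/2}x^{\nu/2}e^{-x/2}L_j^\nu(x)$ be the
Laguerre functions. Let $P_n$ be the orthogonal projection in $L^2(0,\infty)$
onto the span of $\sqrt{2t}\,\ell_j^\nu(t^2)$, $j<n$, and let $K_n(t,s)$ be its
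kernel. Let $t_1,\dots,t_n>0$ be random points with density proportional to
\begin{equation}\label{dens}
\prod_{i<j}(t_i^2-t_j^2)^2\prod_j t_j^{2\nu+1}e^{-t_j^2},
\end{equation}
and put $X(g)=X_n(g)=\sum_j g(t_j)$. We identify a function with the operator of
multiplication by it. The standard formulas for such ensembles are
\[
\frac{D_n(wU)}{D_n(w)}=\det(P_ne^gP_n)=\E\,e^{X(g)},\qquad
\E X(g)=\tr P_ng=\int_0^\infty g(t)K_n(t,t)\,dt,
\]
with the determinant taken on the range of $P_n$, and
\begin{equation}\label{var}
\E|X(g)-\E X(g)|^2=\|(I-P_n)gP_n\|_{HS}^2
=\frac12\iint|\Delta g|^2K_n^2\,dt\,ds.
\end{equation}
Integrals involving $K_n$ are over $t,s>0$. The first lemma uses nothing about
$P_n$ except that it is a finite rank projection with a real kernel.

\begin{lemma}\label{det}
Let $g$ be real and measurable.

{\rm(i)} If $\tr P_n|g|<\infty$, then
\[
0\le\log\E\,e^{X(g)}-\E X(g)\le\iint(\cosh\Delta g-1)K_n^2\,dt\,ds.
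\]

{\rm(ii)} $|\E\,e^{iX(g)}|^2\le
\exp\{-\frac12\iint|\Delta e^{ig}|^2K_n^2\,dt\,ds\}$.
\end{lemma}

\proof (i) The lower bound is Jensen's inequality. Truncating $g$ does not
increase $|\Delta g|$, so by Fatou's lemma we may assume for the upper bound that
$g$ is bounded. Let $f(\theta)=\log\E\,e^{\theta X(g)}$. Then $f''(\theta)$ is the
variance of $X(g)$ when the weight is multiplied by $e^{\theta g}$. Hence
$f''(\theta)=\|(I-\Pi)g\Pi\|_{HS}^2$, where $\Pi$ is the orthogonal projection
onto the range of $T=e^{\theta g/2}P_ne^{-\theta g/2}$. As $T$ is idempotent,
$T\Pi=\Pi$ and $(I-\Pi)T=0$. Therefore
\[
(I-\Pi)g\Pi=(I-\Pi)(gT-Tg)\Pi,
\]
and
\[
f''(\theta)\le\|gT-Tg\|_{HS}^2=\iint(\Delta g)^2e^{\theta\Delta g}K_n^2\,dt\,ds.
\]
Multiplying by $1-\theta$ and integrating over $(0,1)$ gives
\[
f(1)-f'(0)\le\iint(e^{\Delta g}-1-\Delta g)K_n^2\,dt\,ds.
\]
Now symmetrize in $t$ and $s$.

(ii) For $A=P_ne^{ig}P_n$ we have $|\det A|^2\le\exp\tr(A^*A-P_n)$, and
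$\tr(P_n-A^*A)=\|(I-P_n)e^{ig}P_n\|_{HS}^2$. Apply \eqref{var}. \qed

We need three standard facts about $\cD$. First, with
$\hat g(\xi)=\int g(t)e^{-i\xi t}dt$ we have
$[g,h]=\int|\xi|\hat g(\xi)\hat h(-\xi)\,d\xi$, and this identifies $\cD$ modulo
constants with $L^2(|\xi|d\xi)$.

Second, let $\cR$ be the span of the functions $r_z(t)=1/(z-t)$, $z\notin\R$.
Their transforms are the decaying exponentials on the two half-lines, so $\cR$ is
dense in $\cD$. For $z=\tau+i\eta$ with $\eta>0$, and $h\in\cR$,
\begin{equation}\label{rz}
\|r_z\|=\pi/\eta,\qquad [h,r_z]=-2\pi i\int h'r_z\,dt.
\end{equation}

Third, suppose that $\omega\ge1$ satisfies the $A_1$ condition
\begin{equation}\label{A1}
\frac1{|J|}\int_J\omega\,dt\le M\inf_J\omega\quad\mbox{for all intervals }J,
\end{equation}
and let $\Omega(t)=\int_0^t\omega$. The images under $\Omega$ of two adjacent
intervals of equal length have lengths in a ratio at most $2M$. By the theorem of
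Beurling and Ahlfors \cite{BA}, $\Omega$ extends to a quasiconformal map of the
upper half-plane with dilatation bounded in terms of $M$. Since $\|g\|^2$ is
$2\pi$ times the least Dirichlet integral of an extension of $g$, it follows (see
\cite{NS}) that
\begin{equation}\label{qs}
\|g\circ\Omega^{-1}\|\le C_M\|g\|.
\end{equation}

The next lemma is an inequality of Moser--Trudinger type.

\begin{lemma}\label{MT}
There is an absolute constant $C$ such that for $g\in\cD$ and $m=1,2,\dots$
\[
\iint\frac{|\Delta g|^{2m}}{(t-s)^2}\,dt\,ds\le(Cm)^m\|g\|^{2m},\qquad
\iint\frac{\cosh|\Delta g|-1}{(t-s)^2}\,dt\,ds\le e^{C\|g\|^2}-1.
\]
\end{lemma}

\proof The second inequality follows from the first, with a larger $C$, because
$m^m/(2m)!\le e^m/m!$. The first is trivial for $m=1$. Let $q=2m\ge4$,
$1/r=1/2-1/q$ and $\mu(x)=\min(|x|,|x|^{-1/q})$. For $h>0$ put
$A(h)=\int|\xi||\hat g(\xi)|^2\mu(h\xi)\,d\xi$. Then
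\[
A(h)\le\|g\|^2,\qquad\int_0^\infty A(h)\,\frac{dh}h=(1+q)\|g\|^2.
\]
By the Hausdorff--Young and H\"older inequalities,
\[
\|g(\cdot+h)-g\|_{L^q}\le A(h)^{1/2}
\big\|(e^{ih\xi}-1)(|\xi|\mu(h\xi))^{-1/2}\big\|_{L^r}.
\]
The $r$th power of the last norm is at most
$2h^{r/q}\big(1+2^r\int_1^\infty x^{-1-r/(2q)}dx\big)$. Since $2<r\le4$, the norm
itself is at most $C\sqrt q\,h^{1/q}$. Raise the inequality to the power $q$ and
integrate against $2\,dh/h^2$. \qed

Restrict $s$ to $(0,1)$ in the lemma and use Jensen's inequality. We find that
$g-\int_0^1g$ has norm at most $C_m\|g\|$ in $L^{2m}(dt/(1+t^2))$, and that
$e^{|g|}$ belongs to all these spaces. H\"older's inequality then has two
consequences. All moments of $wU$ exist when $g\in\cD$. Also,
$g\mapsto\int g\lambda$ is continuous on $\cD$ whenever $\int\lambda=0$ and
$\lambda=O((1+|t|^{-\gamma})e^{-|t|})$ for some $\gamma<1$.

\section{Hilbert--Schmidt and trace estimates}

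From now on $n$ is large. The positive constants $C,c$, and those implied by
$\asymp$, depend only on $\nu$. Put
\[
k=2\sqrt n=R+O(1/R),\quad\alpha=\nu+\tfrac12,\quad
\gamma=\max(0,-2\alpha)<1,\quad W(t)=t-\alpha/t,
\]
and for $t>0$ let
\[
u(t)=\sqrt{2t}\,\ell_n^\nu(t^2),\qquad v(t)=\sqrt{2t}\,\ell_{n-1}^{\nu+1}(t^2).
\]
Extend $u$ to be even and $v$ to be odd. The differentiation formulas for
Laguerre polynomials give
\begin{equation}\label{sys}
u'=-Wu-kv,\qquad v'=Wv+ku.
\end{equation}
The Christoffel--Darboux formula, together with
$xL_{n-1}^{\nu+1}=(n+\nu)L_{n-1}^\nu-nL_n^\nu$, gives
\begin{equation}\label{CD}
K_n(t,s)=L(t,s)+L(t,-s),\qquad
L(t,s)=\frac k4\,\frac{v(t)u(s)-u(t)v(s)}{t-s}.
\end{equation}

We use the estimate of Askey--Wainger \cite[p.~699]{AW} and Muckenhoupt
\cite[p.~435]{Mu}: for $\nu>-1$ and $\kappa=4j+2\nu+2$,
\begin{equation}\label{AWM}
|\ell_j^\nu(x)|\le C\begin{cases}
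(\kappa x)^{\nu/2},&0<x\le1/\kappa,\\
(\kappa x)^{-1/4},&1/\kappa<x\le\kappa/2,\\
\kappa^{-1/4}(\kappa^{1/3}+|x-\kappa|)^{-1/4},&\kappa/2<x\le3\kappa/2,\\
e^{-cx},&x>3\kappa/2.\end{cases}
\end{equation}
Define $p(t)=(R^{2/3}+|R^2-t^2|)^{1/2}$ and, for $t>0$ and a sufficiently small
$c$, define $\chi(t)=\exp\{-c(t-R)_+\,p(t)\}$.

\begin{lemma}\label{uv}
For $0<t\le1/R$ we have $Ru^2\le C(Rt)^{2\alpha}$ and
$Rv^2\le C(Rt)^{2\alpha+2}$. For $t\ge1/R$ we have
\[
u^2+v^2\le C\chi/p,\qquad u'^2+v'^2\le Cp\chi,\qquad R^2(u+v)^2\le Cp\chi.
\]
\end{lemma}

\proof The bounds for $t\le1/R$, and the bound $u^2+v^2\le C/p$ for $t\ge1/R$,
are immediate from \eqref{AWM}. By \eqref{sys},
\[
u''=(W^2-W'-k^2)u,\qquad v''=(W^2+W'-k^2)v,
\]
and both coefficients equal $t^2-R^2+O(1+t^{-2})$.

If $t\le R+R^{-1/3}$ then $\chi(t)\asymp1$. For larger $t$ put $t_0=(t+R)/2$. On
$[t_0,\infty)$ the coefficients exceed $c\,p(t)^2$, and $u,v$ vanish at infinity.
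So the maximum principle gives $|u(t)|\le|u(t_0)|e^{-c(t-R)p(t)}$, and likewise
for $v$. This supplies the factor $\chi$.

For $t\ge1/R$ the coefficients are $O(p^2)$. Also $|(1/p)'|=t/p^3\le C$, so
$p\asymp p(t)$ on $[t,t+h]$ when $h=c/p(t)$. Since $\chi$ is nonincreasing, the
inequality $|u'(t)|\le2h^{-1}\sup|u|+h\sup|u''|$ on this interval gives the bound
for $u'$. The same applies to $v'$. Finally, $k(u+v)=(k-W)u-u'$ and
$|k-W|\le Cp$. \qed

We can now bound the determinants uniformly.

\begin{lemma}\label{unif}
For even $g\in\cD$,
\[
\E|X(g)-\E X(g)|^2\le C\|g\|^2,\qquad
\log\E\big|e^{X(g)-\E X(g)}\big|\le C\big(e^{C\|g\|^2}-1\big).
\]
\end{lemma}

\proof Let
\[
\omega_0=1+(R|t|)^{-\gamma},\qquad\omega_1=1+R/p,\qquad\omega=\omega_0+\omega_1.
\]
For fixed $0\le\beta<1$ the function $(a+|t|)^{-\beta}$ satisfies \eqref{A1}
uniformly in $a\ge0$, and
$\omega_1\asymp1+\sum_\pm R^{1/2}(R^{-1/3}+|t\pm R|)^{-1/2}$. Hence $\omega_0$,
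$\omega_1$ and $\omega$ satisfy \eqref{A1} uniformly in $n$.

Note that $\omega_0\asymp1$ for $t\ge1/R$, that $\omega_1\asymp1$ for
$0\le t\le1/R$, and that $p\chi\le C\min(p,R)$. So Lemma \ref{uv} gives, for $t>0$,
\begin{equation}\label{three}
R(u^2+v^2)\le C\omega,\qquad Rv^2\le C\omega/\omega_0^2,\qquad
R(u+v)^2\le C\omega/\omega_1^2.
\end{equation}
Let $m_i=\min(\omega_i(t),\omega_i(s))$. The first two inequalities show that
\[
|t-s|\,|L(t,s)|\le C\sqrt{\omega(t)\omega(s)}\,/\,m_0
\]
for all $t,s$. The numerator of $L$ does not change when $v$ is replaced by
$u+v$. So for $t,s>0$, and by parity whenever $ts>0$, the same bound holds with
$m_1$ in place of $m_0$.

By \eqref{A1} the mean of $\omega$ between $s$ and $t$ is at most $C(m_0+m_1)$.
When $ts<0$ it is at most $C(m_0+\omega_1(0))\le Cm_0$. Thus in every case
\[
L(t,s)^2\le C\,\frac{\omega(t)\omega(s)}{(\Omega(t)-\Omega(s))^2}.
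\]
Since $g$ is even, \eqref{CD} and a change of variables give, for any
$f\ge0$,
\[
\iint f(|\Delta g|)K_n^2\,dt\,ds\le
C\iint_{\R^2}\frac{f(|\Delta(g\circ\Omega^{-1})|)}{(t-s)^2}\,dt\,ds.
\]
The first assertion follows from \eqref{var} and \eqref{qs}. The second follows
from Lemma \ref{det}(i) applied to $\operatorname{Re}g$, Lemma \ref{MT} and
\eqref{qs}. \qed

The rest of the section concerns the trace of $P_ng$. On $\R$ define
\[
\rho(t)=K_n(|t|,|t|),\qquad\sigma(t)=\frac1\pi(R^2-t^2)_+^{1/2},\qquad
\lambda_n=\rho-\sigma+\frac{\nu R}2\,{\bf 1}_{(-1/R,\,1/R)}.
\]
Then $\int\lambda_n=2n-R^2/2+\nu=0$. For complex $z$ let $d=d(z)$ be the distance
from $z$ to $\{0,R,-R\}$, and put
\[
\Phi(z)=d(z)\,|z^2-R^2|^{1/2}.
\]
For $d\le R$ we have $\Phi\asymp Rd$ if the nearest of the three points is $0$,
and $\Phi\asymp R^{1/2}d^{3/2}$ otherwise. For $d\ge R$ we have $\Phi\asymp d^2$.
Fix $\eps=\min(1/16,1-\gamma)$. Density estimates of the following kind were
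derived from differential equations by G\"otze and Tikhomirov \cite{GT}.

\begin{lemma}\label{point}
For real $t$ we have $|\lambda_n(t)|\le C\Phi(t)^\eps/d(t)$.
\end{lemma}

\proof We may take $t>0$. Put $Q=k^2-W^2=R^2-t^2+O(1+t^{-2})$ and
\[
H=k^2(u^2+v^2)+2kWuv=u'^2+Qu^2.
\]
By \eqref{sys} and \eqref{CD}, $4\rho=H+kuv/t$. Lemma \ref{uv} therefore gives
\[
\rho\le CR(Rt)^{-\gamma}\quad(t\le1/R),\qquad\rho\le Cp\chi\quad(t\ge1/R).
\]

Let $J$ be the interval of those $t\in(0,R)$ with $\Phi\ge M$. Here the constant
$M$ is so large that $Q\asymp p^2\asymp(\Phi/d)^2$ on $J$. Off $J$ the bounds just
stated show that $\rho$, $\sigma$ and $|\lambda_n|$ are at most a constant times
\begin{itemize}
\item[] $\Phi^{1-\gamma}/d$ \ near $0$, where $\Phi<M$;
\item[] $R^{1/3}\asymp\Phi^{2/3}/d$ \ near $R$, where $\Phi<M$;
\item[] $\Phi e^{-c\Phi}/d$ \ where $t>R$ and $\Phi\ge M$.
\end{itemize}
This proves the lemma off $J$. It also shows that $\rho$ and $\sigma$ have mass
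$O(1)$ on $(0,\infty)\setminus J$.

From \eqref{sys} we get $H'=2kW'uv$ and $k(uv)''=-2WH-4kQuv$. Hence on $J$
\[
(HQ^{-1/2})'=-\tfrac12B\,(uv)'',\qquad B=kW'Q^{-3/2}.
\]
We have $|W'|\le C(1+t^{-2})$, $|W''|\le Ct^{-3}$ and $|Q'|\le C(t+t^{-3})$.
Moreover $Q\asymp R^2$ for $t\le R/2$ and $Q\asymp Rd$ for $t\ge R/2$. In both
ranges this gives $|B|\le C/\Phi$ and $|B'|\le C/(d\Phi)$. By Lemma \ref{uv},
$(uv)'$ and $HQ^{-1/2}$ are bounded on $J$. Integrating by parts from $R/2$ to
$t$, we find that $HQ^{-1/2}$ equals a bounded constant plus $O(1/\Phi)$.

Now $\sqrt Q/\Phi$, $kuv/t$ and $\sqrt Q-\pi\sigma$ are all $O(1/d)$ on $J$. So
\[
\rho=c_n\sigma+O(1/d)\quad\mbox{on }J
\]
for a bounded constant $c_n$. Integrating over $J$ and using
$\int_0^\infty\rho=n$ gives $c_n=1+O(n^{-1}\log n)$. On $J$ we have
$\sigma\le C\Phi/d$ and $\Phi\le Cn$, so $|c_n-1|\sigma\le C\Phi^\eps/d$. \qed

Next comes the loop equation. Let $h\in\cR$ be real and even, and let $\E_h$
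denote expectation when \eqref{dens} is multiplied by $e^{X(h)}$. For
$z=\tau+i\eta$ with $\eta>0$ put
\[
Z=\sum_j\big(r_z(t_j)+r_z(-t_j)\big),\qquad b(t)=r_z(t)-r_z(-t),\qquad
Y_h=z-\frac\nu z-\E_hZ.
\]

\begin{lemma}\label{loop}
$Y_h^2=z^2-R^2+\nu^2/z^2-\E_h(Z-\E_hZ)^2-\E_hX(bh')$.
\end{lemma}

\proof Multiply the density by $b(t_j)$, differentiate in $t_j$, integrate and
sum over $j$. There is no boundary term, since $b(t)=2t/(z^2-t^2)$ and
$2\nu+2>0$. With $y_j=1/(z^2-t_j^2)$ we have
\[
b'(t_j)=4z^2y_j^2-2y_j,\qquad t_jb(t_j)=2z^2y_j-2,\qquad
\frac{t_ib(t_i)-t_jb(t_j)}{t_i^2-t_j^2}=2z^2y_iy_j,
\]
and $Z=2z\sum y_j$. The result is
\[
\E_h\big[Z^2-2(z-\nu/z)Z+4n+X(bh')\big]=0.
\]
Completing the square gives the lemma. \qed

\begin{lemma}\label{trace}
For every $g\in\cD$ we have $\int g\lambda_n\,dt\to0$ as $n\to\infty$.
\end{lemma}

\proof We estimate $\Lambda(z)=\int r_z\lambda_n\,dt$ in the upper half-plane in
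two ways. Let $Y_*=\sqrt{z^2-R^2}$, with $Y_*\sim z$ at infinity. Since
$\int r_z\sigma=z-Y_*$,
\[
\Lambda=Y_*-Y_0+\nu\Big(\frac R2\int_{-1/R}^{1/R}r_z\,dt-\frac1z\Big).
\]
Lemmas \ref{loop} and \ref{unif} and \eqref{rz} give $|Y_0^2-Y_*^2|\le C/\eta^2$.
So $|Y_0^2/Y_*^2-1|\le1/2$ on the set where $\eta|Y_*|\ge C_0$, if $C_0$ is large.
This set contains the vertical ray above each of its points, and $Y_0/Y_*\to1$
along the ray. By continuity, $|Y_0-Y_*|\le C/(\eta^2|Y_*|)$ on the set. There we
also have $|z|\ge2/R$ and $|Y_*|\le R^2|z|$, so the last term of $\Lambda$, which
is $O(R^{-2}|z|^{-3})$, obeys the same bound. As $|Y_*|=\Phi/d$, we have shown
\begin{equation}\label{far}
|\Lambda(z)|\le\frac C{d\Phi}\Big(\frac d\eta\Big)^2
\qquad\mbox{if }\ \Phi\ge C_0\,d/\eta.
\end{equation}

For the second estimate write $d=d(z)$ and $\Phi=\Phi(z)$, and note that
$\eta\le d$. From $|t\pm R|\le|z\pm R|(1+|t-z|/d)$ we get
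\[
\Phi(t)\le\Phi\,\frac{d(t)}d\Big(1+\frac{|t-z|}d\Big).
\]
We insert this in Lemma \ref{point}. Where $|t-z|\le d/2$ we have $d(t)\asymp d$,
and this part of the integral defining $\Lambda$ is at most
$C\Phi^\eps d^{-1}(1+\log(d/\eta))$. Elsewhere $|t-z|\ge c(d+d(t))$, and the
contribution is at most
\[
C\Phi^\eps d^{-2\eps}\int_0^\infty s^{\eps-1}(d+s)^{\eps-1}ds\le C\Phi^\eps/d.
\]
Thus for all $z$
\begin{equation}\label{near}
|\Lambda(z)|\le C\Phi^\eps d^{-1}(d/\eta)^{1/16}.
\end{equation}

Use \eqref{far} when $\Phi\ge C_0^{3/2}$ and $d/\eta\le\Phi^{1/3}$, and use
\eqref{near} otherwise. When $d/\eta>\Phi^{1/3}$ we have
$\Phi^\eps\le\Phi^{-\eps}(d/\eta)^{3/8}$. So in all cases
\[
|\Lambda(z)|\le C\min(\Phi,1/\Phi)^\eps\,d^{-1}(d/\eta)^{7/16}.
\]
Take polar coordinates about the nearest of $0,\pm R$, so that
$\eta=d\sin\vartheta$. The function $(\sin\vartheta)^{-7/8}$ is integrable, and
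$\Phi$ is comparable to a function of $d$ that increases like a power between $1$
and $2$. Hence $\iint_{\eta>0}|\Lambda|^2\,d\tau\,d\eta\le C$.

Now $\Lambda(z)=-i\int_0^\infty e^{i\xi z}\hat\lambda_n(\xi)\,d\xi$, so by
Plancherel's theorem this area integral equals
$\pi\int_0^\infty|\hat\lambda_n|^2\,d\xi/\xi$. Since $\lambda_n$ is real,
Schwarz's inequality gives $|\int g\lambda_n|\le C\|g\|$ for $g\in\cR$. By the
continuity noted after Lemma \ref{MT}, the same holds for all $g\in\cD$.
Finally, \eqref{far} gives $\Lambda(z)=O(1/R)$ for fixed $z$. So the lemma holds
on $\cR$, and therefore on its closure. \qed

\section{Completion of the proof}

We first compute the limit for rational symbols.

\begin{lemma}\label{rat}
If $h\in\cR$ is real and even, then
\[
\log\E\,e^{X(h)}-\E X(h)\to[h,h]/16\pi^2.
\]
\end{lemma}

\proof Fix $z$ and let $0\le\theta\le1$. The estimates below may depend on $z$ and
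$h$ but are uniform in $\theta$. For any fixed even $f\in\cD$,
\[
\E_{\theta h}|X(f)-\E X(f)|^2\le\big(\E|X(f)-\E X(f)|^4\big)^{1/2}
\big(\E\,e^{2\theta(X(h)-\E X(h))}\big)^{1/2}=O(1).
\]
Here we used $\E\,e^{\theta(X(h)-\E X(h))}\ge1$ and the exponential bound of Lemma
\ref{unif}. It follows that $Y_{\theta h}-Y_0$ and the variance term of Lemma
\ref{loop} are $O(1)$. With Lemma \ref{trace} it also follows that
\[
\E_{\theta h}X(bh')=\int h'r_z\rho\,dt+O(1)=\frac R\pi\int h'r_z\,dt+o(R).
\]
We saw in the proof of Lemma \ref{trace} that $Y_0=Y_*+o(1)$, and $Y_*=iR+o(1)$.
Subtracting the identities of Lemma \ref{loop} for $\theta h$ and for $0$, we get
\[
(Y_{\theta h}-Y_0)(2iR+O(1))=-\frac{\theta R}\pi\int h'r_z\,dt+o(R).
\]
By \eqref{rz} this says that
\begin{equation}\label{shift}
\E_{\theta h}Z-\E Z\to\frac\theta{4\pi^2}[h,r_z].
\end{equation}
The functions $f(t)=r_z(t)+r_z(-t)$ with $\eta>0$ span the even part of $\cR$,
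and $[h,f]=2[h,r_z]$. Hence
$\E_{\theta h}X(h)-\E X(h)\to\theta[h,h]/8\pi^2$ uniformly in $\theta$. The left
side is the derivative of $\log\E\,e^{\theta X(h)}-\theta\,\E X(h)$, so it remains
only to integrate over $\theta$. \qed

\begin{theorem}\label{thm}
Let $\nu>-1$, let $g\in\cD$ be even, and let $U(t^2)=e^{g(t)}$. Then all moments
of $wU$ exist and \eqref{main} holds.
\end{theorem}

\proof The moments were dealt with in Section 2. Put
$F_n(g)=\E\,e^{X(g)-\E X(g)}$, which is unchanged when a constant is added to $g$.
By Lemma \ref{unif}, $F_n(g_1+\zeta g_2)$ is an entire function of $\zeta$, and the
$F_n$ are uniformly bounded on each ball in the even part of $\cD$. By Cauchy's
estimate they are uniformly Lipschitz on each ball. So Lemma \ref{rat} and the
density of $\cR$ give
\[
F_n(g)\to\exp\{[g,g]/16\pi^2\}
\]
for all real even $g\in\cD$. Vitali's theorem, applied to
$F_n(\operatorname{Re}g+\zeta\operatorname{Im}g)$, extends this from real $\zeta$
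to $\zeta=i$. Finally, by Lemma \ref{trace},
\[
\E X(g)=\frac12\int g\rho\,dt=\frac1\pi\int_0^Rg\sqrt{R^2-t^2}\,dt
-\frac{\nu R}2\int_0^{1/R}g\,dt+o(1),
\]
and \eqref{main} follows. \qed

\begin{corollary}\label{cor}
Let $\nu>-1$ and let $g$ be even and integrable, with
$\int_0^\infty x|S(x)|^2dx<\infty$. Suppose that
\[
\lim_{T\to\infty}T\int_T^\infty|g|\,dt=0,\qquad
\lim_{h\to0}\frac1h\int_0^hg\,dt=g(0).
\]
Then \eqref{old} holds.
\end{corollary}

\proof Since $\hat g=2S$, we have $g\in\cD$ and
$[g,g]=8\int_0^\infty xS^2dx$. Also $R=2\sqrt n+o(1)$ and
\[
0\le R-(R^2-t^2)_+^{1/2}\le\min(t^2/R,R).
\]
The first hypothesis gives $R\int_R^\infty|g|\to0$ and
\[
\int_0^Rt^2|g|\,dt\le\int_0^R2t\int_t^\infty|g(s)|\,ds\,dt=o(R).
\]
So the terms of \eqref{main} differ from those of \eqref{old} by $o(1)$. \qed

This contains the theorem of \cite{BCW}, where the branch of $\log U$ that
vanishes at infinity is a Schwartz function. The decay condition cannot be
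weakened for real $g$ that have constant sign near infinity. Indeed, for such $g$
the first terms of \eqref{old} and \eqref{main} differ by at least
$\pi^{-1}R\int_R^\infty|g|-o(1)$.

We turn to the converse. Here $D_n(wU)$ is understood as $D_n(w)\,\E\,e^{X(g)}$,
with the value $+\infty$ allowed.

\begin{theorem}\label{conv}
Let $\nu>-1$ and let $g$ be real, even and measurable, with $\|g\|=\infty$. Then
for no constants $b_n$ does $X_n(g)-b_n$ have a tight subsequence. Moreover,
\[
\frac{D_n(wU)\,D_n(w/U)}{D_n(w)^2}\to\infty,
\]
and if $\tr P_n|g|<\infty$ for all $n$, then
\[
\log\frac{D_n(wU)}{D_n(w)}-\tr P_ng\to+\infty.
\]
\end{theorem}

\proof Write $X=X_n(g)$ and let $X'$ be an independent copy. If any of the three
assertions fails, then $X-X'$ is tight along a subsequence. For the first this is
clear. For the second it holds because the ratio equals $\E\cosh(X-X')$. For the
third it holds because $\E|X-\E X|\le2\,\E\,e^{X-\E X}$. Along this subsequence,
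$|\E\,e^{i\theta X}|^2\to1$ as $\theta\to0$, uniformly in $n$.

By Fej\'er's formula \cite[Theorem 8.22.1]{Sz}, uniformly on compact subsets of
$(0,\infty)$,
\[
u=\frac{2\cos(kt-\alpha\pi/2)+o(1)}{\sqrt{\pi k}},\qquad
v=\frac{2\sin(kt-\alpha\pi/2)+o(1)}{\sqrt{\pi k}}.
\]
So on compact subsets of the open quadrant that avoid the diagonal,
\[
K_n(t,s)=\frac{\sin k(t-s)}{\pi(t-s)}+\frac{\sin(k(t+s)-\alpha\pi)}{\pi(t+s)}+o(1).
\]
By the Riemann--Lebesgue lemma, $K_n^2$ converges weakly on such sets to
$((t-s)^{-2}+(t+s)^{-2})/2\pi^2$. Put $N(\theta)=\|e^{i\theta g}\|^2$. Exhausting
the quadrant and applying Lemma \ref{det}(ii), we obtain
\[
\limsup_{n\to\infty}|\E\,e^{i\theta X}|^2\le e^{-N(\theta)/8\pi^2}.
\]
Hence $N(\theta)\to0$ as $\theta\to0$.

Now $|e^{2ix}-1|^2=4|e^{ix}-1|^2-|e^{ix}-1|^4$. Lemma \ref{MT} with $m=2$,
applied to $e^{i\theta g}$, therefore gives
\[
N(2\theta)\ge4N(\theta)-CN(\theta)^2
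\]
for small $\theta$. Choose $\theta_0$ so that $CN\le1$ on $(0,\theta_0]$, and let
$N_j=N(2^{-j}\theta_0)$. Then $N_{j-1}\ge(4-CN_j)N_j\ge3N_j$, so $CN_j\le3^{-j}$.
Using the same inequality again,
\[
4^jN_j\le N_0\prod_{i\ge1}(1-3^{-i}/4)^{-1}<\infty.
\]
Fatou's lemma gives $\|g\|^2\le\theta_0^{-2}\liminf4^jN_j<\infty$, a
contradiction. \qed

We finish with the whole real line. Let $D_n$ now be formed from moments over
$\R$, and let $P_n$ and $X_n$ refer to the weight $w=e^{-t^2}$. For smooth,
compactly supported $g$, the Gaussian limit contained in the next theorem is a
case of the known mesoscopic central limit theorem \cite{BD2}.

\begin{theorem}\label{herm}
For every $g\in\cD$,
\[
\frac{D_n(we^g)}{D_n(w)}=\exp\Big\{\frac1\pi\int_{-\sqrt{2n}}^{\sqrt{2n}}
g\sqrt{2n-t^2}\,dt+\frac{[g,g]}{8\pi^2}+o(1)\Big\}.
\]
If $g$ is real and measurable with $\|g\|=\infty$, the conclusions of Theorem
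\ref{conv} hold with $U=e^g$.
\end{theorem}

\proof Let $u$ and $-v$ be the orthonormal Hermite functions of degrees $n$ and
$n-1$. Take $k=R=\sqrt{2n}$, $\alpha=\gamma=0$ and $W=t$. Then \eqref{sys} holds,
and the kernel of $P_n$ on $\R$ is $2L(t,s)$. We list the changes in the argument.

Up to constants, Hermite functions have the form
$\sqrt t\,\ell_j^{\pm1/2}(t^2)$. So \eqref{AWM} and the proof of Lemma \ref{uv}
give the three bounds of that lemma for $t\ge1/R$, and $u^2+v^2\le C/R$ for
$0<t\le1/R$. As $\omega_0$ is now constant, \eqref{three} follows. One of $u,v$ is
even and the other odd, so the bound for $L$ is unchanged. Since the term
$L(t,-s)$ is absent, Lemma \ref{unif} holds for all $g\in\cD$.

Put $\rho(t)=2L(t,t)=H/2$ and $\lambda_n=\rho-\sigma$. Both $\rho$ and $\sigma$
are even and have mass $n$, and the proof of Lemma \ref{point} applies as it
stands. Take $b=r_z$ and $Z=X(r_z)$. Integration by parts, with
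$\Delta r_z/(t-s)=r_z(t)r_z(s)$, gives
\[
\E_h\big[Z^2-2zZ+2n+X(bh')\big]=0
\]
for every real $h\in\cR$. This is Lemma \ref{loop} with $\nu=0$. Lemma \ref{trace}
and \eqref{shift} follow as before. A real $h\in\cR$ is the real part of a
combination of the $r_z$ with $\eta>0$, so the limit in Lemma \ref{rat} becomes
$[h,h]/8\pi^2$. The proof of Theorem \ref{thm}, with $\E X(g)=\int g\rho$, now
gives the formula.

For the converse, Fej\'er's formula gives
$2L(t,s)=\sin k(t-s)/\pi(t-s)+o(1)$ on compact sets that avoid the diagonal and
the axes. The proof of Theorem \ref{conv} then applies with $4\pi^2$ in place of
$8\pi^2$. \qed

\begin{thebibliography}{99}

\bibitem{AW} R. Askey and S. Wainger, Mean convergence of expansions in Laguerre
and Hermite series, Amer. J. Math. 87 (1965), 695--708.

\bibitem{BCW} E. L. Basor, Y. Chen and H. Widom, Determinants of Hankel matrices,
arXiv:math/0006070.

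\bibitem{BE} E. L. Basor and T. Ehrhardt, Asymptotics of determinants of Bessel
operators, arXiv:math/0204304.

\bibitem{BA} A. Beurling and L. Ahlfors, The boundary correspondence under
quasiconformal mappings, Acta Math. 96 (1956), 125--142.

\bibitem{BD} J. Breuer and M. Duits, The Nevai condition and a local law of large
numbers for orthogonal polynomial ensembles, arXiv:1301.2061.

\bibitem{BD2} J. Breuer and M. Duits, Universality of mesoscopic fluctuations for
orthogonal polynomial ensembles, Comm. Math. Phys. 342 (2016), 491--531.

\bibitem{Bu} A. I. Bufetov, The expectation of a multiplicative functional under
the sine-process, arXiv:2412.20902.

\bibitem{CG} C. Charlier and R. Gharakhloo, Asymptotics of Hankel determinants
with a Laguerre-type or Jacobi-type potential and Fisher--Hartwig singularities,
arXiv:1902.08162.

\bibitem{Go} S. M. Gorbunov, Speed of convergence in the central limit theorem
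for the determinantal point process with the Bessel kernel, arXiv:2403.16219.

\bibitem{GT} F. G\"otze and A. Tikhomirov, The rate of convergence for spectra of
GUE and LUE matrix ensembles, Cent. Eur. J. Math. 3 (2005), 666--704.

\bibitem{Hu} H. Hu, On the regularity conditions in the CLT for the LUE,
arXiv:2310.08509.

\bibitem{J1} K. Johansson, On Szeg\H o's asymptotic formula for Toeplitz
determinants and generalizations, Bull. Sci. Math. 112 (1988), 257--304.

\bibitem{J2} K. Johansson, On fluctuations of eigenvalues of random Hermitian
matrices, Duke Math. J. 91 (1998), 151--204.

\bibitem{Ko} P. Kopel, Regularity conditions for convergence of linear statistics
of GUE, arXiv:1510.02988.

\bibitem{Mu} B. Muckenhoupt, Mean convergence of Hermite and Laguerre series II,
Trans. Amer. Math. Soc. 147 (1970), 433--460.

\bibitem{NS} S. Nag and D. Sullivan, Teichm\"uller theory and the universal period
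mapping via quantum calculus and the $H^{1/2}$ space on the circle, Osaka J. Math.
32 (1995), 1--34.

\bibitem{Si} B. Simon, The sharp form of the strong Szeg\H o theorem,
arXiv:math/0402110.

\bibitem{Sz} G. Szeg\H o, {\em Orthogonal Polynomials}, 4th ed., Amer. Math. Soc.,
Providence, 1975.

\end{thebibliography}

\end{document}
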